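\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The sharp rigidity radius of taut contact spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geiges and Gonzalo classified the taut contact spheres on closed $3$-manifolds by showing that the associated hyperk\"ahler metrics are flat. We replace closedness by a condition on a single ball in the short metric. If one closed ball of radius $2\pi$ is compact, then the manifold is closed. If all closed balls of radius less than $2\pi$ about some point are compact, the only further possibility is the standard contact sphere on $S^3$ with a point removed. For every smaller radius there are non-flat examples depending on arbitrarily many parameters. We also prove a universal pointwise estimate for taut contact spheres on open manifolds, whose order is optimal over the whole range of radii.
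\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the following structure. Manifolds are connected and, unless stated otherwise, have no boundary.

\begin{definition}
A {\bf taut contact sphere} on a $3$-manifold $U$ is a triple of smooth $1$-forms $(\alpha_1,\alpha_2,\alpha_3)$ such that, with $\alpha_\lambda=\sum\lambda_i\alpha_i$, the $3$-form $\alpha_\lambda\wedge d\alpha_\lambda$ is a volume form independent of the unit vector $\lambda\in\R^3$.
\end{definition}

We recall some facts from~\cite{gego09}. After interchanging two of the forms if necessary, and multiplying all three by a uniquely determined positive function, one has
\begin{equation}
\label{eqn:structure}
d\alpha_i=\beta\wedge\alpha_i+\alpha_j\wedge\alpha_k
\end{equation}
for a $1$-form $\beta$ and all cyclic permutations $(i,j,k)$ of $(1,2,3)$. Such a taut contact sphere will be called {\bf normalised}. Its {\bf short metric} is
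\[ g_s=\alpha_1^2+\alpha_2^2+\alpha_3^2. \]
The $2$-forms $d(e^t\alpha_i)$ on $U\times\R$ are the K\"ahler forms of the hyperk\"ahler metric
\begin{equation}
\label{eqn:metric}
g=e^t\bigl((dt+\beta)^2+g_s\bigr).
\end{equation}
The main result of Geiges and Gonzalo is the following.

\begin{theorem}[{\cite[Theorems 3, 10 and 11]{gego09}}]
\label{thm:closed}
Let $U$ be a closed $3$-manifold with a normalised taut contact sphere. Then $g$ is flat, and $U$ is the quotient of $S^3\subset\HH$ by a finite group $\Gamma$ of unit quaternions, acting by right multiplication. Up to a diffeomorphism and a positive factor, the contact sphere is given by
\begin{equation}
\label{eqn:family}
\bi\alpha_1+\bj\alpha_2+\bk\alpha_3=
\frac12(dq\cdot\overline q-q\cdot d\overline q)-\nu\,d(q\bi\overline q)
\end{equation}
for a unique $\nu\geq0$. If $\Gamma$ is non-abelian, then $\nu=0$.
\end{theorem}

The equations~(\ref{eqn:structure}) also describe a class of Einstein--Weyl spaces, whose compact members were determined by Gauduchon and Tod~\cite{gato98}.

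On open manifolds $g$ need not be flat, so one would like to know how much of the global hypothesis in Theorem~\ref{thm:closed} is needed. In \cite{gego09} this is posed as a Bernstein problem, with completeness in place of compactness. Completeness of the long metric $g_s+\beta^2$ does not force flatness, as the examples built from Blaschke products in~\cite{gego10} show. Completeness of $g_s$ forces $U$ to be closed, provided that some non-trivial vector field preserves the three forms \cite[Theorem~16]{gego09}.

We shall see that one needs neither a symmetry nor completeness. It suffices that the geodesics of $g_s$ issuing from one point exist up to a definite length, and we determine this length exactly.

The result has the shape of the theorems of Myers and Cheng, but the Ricci curvature of $g_s$ has no sign. What one has instead is the inequality $\Ric+\frac12L_Vg_s\geq\frac12g_s$, where $V$ is dual to~$\beta$. Such an inequality holds on Euclidean space with a radial field~$V$, so the compactness theorems based on it require a further hypothesis, for instance a bound on~$V$ as in~\cite{fega08}. We use instead that $V$ is an eigenfield of the curl operator. The method is that of Gromov's band inequalities~\cite{grom18}, in the form given to it by Hirsch, Kazaras, Khuri and Zhang~\cite{hkkz}. Building on work of Stern~\cite{ster22}, they proved a Myers--Cheng theorem for incomplete manifolds of positive Ricci curvature by studying the level sets of solutions to a semilinear equation. Our equation~(\ref{eqn:pde}) is a weighted variant of theirs, with the weight chosen so that the terms involving $V$ can be absorbed without any loss in the constant.

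\section{Statement of results}
Distances, norms and covariant derivatives on $U$ refer to the short metric. We write $B_R(p)$ and $\overline B_R(p)$ for the sets of points at distance $<R$ and $\leq R$ from~$p$.

\begin{definition}
The {\bf radius} of a normalised taut contact sphere at $p\in U$ is
\[ \rho(p)=\sup\{R: \overline B_R(p)\text{ is compact}\}\in(0,\infty]. \]
\end{definition}

Equivalently, $\rho(p)$ is the radius of the largest open ball about $0\in T_pU$ on which $\exp_p$ is defined. Every point of $B_{\rho(p)}(p)$ is joined to $p$ by a minimal geodesic. The metric is complete if and only if $\rho=\infty$. Otherwise $\rho$ is a $1$-Lipschitz function, and $\overline B_{\rho(p)}(p)$ is not compact.

\begin{theorem}[Rigidity at radius $2\pi$]
\label{thm:main}
Consider a normalised taut contact sphere on an arbitrary $3$-manifold~$U$. If $\rho(p)\geq2\pi$ at one point~$p$, then the hyperk\"ahler metric on $U\times\R$ is flat. More precisely:
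\begin{itemize}
\item[(a)] If $\rho(p)>2\pi$, then $U$ is closed, and the contact sphere is one of those in Theorem~\ref{thm:closed}.
\item[(b)] If $\rho(p)=2\pi$, then the contact sphere is isomorphic to the normalisation of\/~{\rm(\ref{eqn:family})} with $\nu=0$, restricted to the complement in $S^3$ of the antipode of~$p$.
\end{itemize}
\end{theorem}

In particular, the symmetry hypothesis in \cite[Theorem~16(a)]{gego09} is superfluous. Below the value $2\pi$, both the flatness and the finite dimensionality of the moduli are lost.

\begin{theorem}
\label{thm:nonflat}
For every $R<2\pi$ and every integer $d\geq1$ there is a $d$-parameter family of normalised taut contact spheres on an open $3$-ball with centre~$p$, such that $\rho(p)>R$, the hyperk\"ahler metrics are non-flat, and the germs at $p$ are pairwise non-isomorphic.
\end{theorem}

What remains true for all radii is an estimate. Write $\mathcal R$ for the curvature operator of $g$ along $U\equiv U\times\{0\}$.

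\begin{theorem}
\label{thm:estimate}
There are universal constants $C_j$, $j\geq0$, such that every normalised taut contact sphere on a non-compact $3$-manifold satisfies
\begin{equation}
\label{eqn:estimate}
|\nabla^j\beta|\leq C_j\,\frac{\sqrt{2\pi-\rho}}{\rho^{j+1}}
\qquad\text{and}\qquad
|\mathcal R|\leq C_1\,\frac{\sqrt{2\pi-\rho}}{\rho^2}
\end{equation}
at every point. The bound on $|\beta|$ is optimal up to the constant: for each $R\in(0,2\pi)$ there is an example with $\rho(p)=R$ and $|\beta|(p)\geq\sqrt{2\pi-R}/R$.
\end{theorem}

We do not claim that the exponent of $2\pi-\rho$ is optimal in the bound on~$\mathcal R$.

Section~\ref{section:local} contains the local formulae. Theorem~\ref{thm:main}(a) is proved in Section~\ref{section:band}, and the estimates~(\ref{eqn:estimate}) and Theorem~\ref{thm:main}(b) in Section~\ref{section:estimates}. The examples required for Theorems \ref{thm:nonflat} and~\ref{thm:estimate} are given in Section~\ref{section:examples}.

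\section{Local geometry of the short metric}
\label{section:local}
In order to allow rescaling, in this section we consider coframes with
\[ d\alpha_i=\beta\wedge\alpha_i+\kappa\,\alpha_j\wedge\alpha_k \]
for a constant $\kappa>0$. We use the metric $\sum\alpha_i^2$ and the orientation $\alpha_1\wedge\alpha_2\wedge\alpha_3$. Multiplying the $\alpha_i$ by a constant $\lambda>0$ multiplies lengths by~$\lambda$ and leaves the form $\beta$ unchanged. It divides $\kappa$ by $\lambda$ and $|\nabla^j\beta|$ by~$\lambda^{j+1}$.

Let $V$ be the vector field dual to $\beta$, and $S$ the symmetric part of~$\nabla\beta$. The identities in the next lemma are essentially known from Einstein--Weyl geometry \cite{gato98,tod92}. We derive them in our conventions.

\begin{lemma}
\label{lem:local}
We have $d\beta=-\kappa*\beta$, that is, $\curl V=-\kappa V$. In particular $\dv V=0$. For every unit vector~$n$,
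\begin{align}
\sec(n^\perp)&=\tfrac14\kappa^2+\beta(n)^2+S(n,n),\label{eqn:sec}\\
\Ric(n,n)&=\tfrac12\kappa^2+|\beta|^2-\beta(n)^2-S(n,n).\label{eqn:ric}
\end{align}
Moreover,
\begin{equation}
\label{eqn:bochner}
\Delta|\beta|^2+V(|\beta|^2)=2|S|^2.
\end{equation}
If $\kappa=1$, then $|\mathcal R|=|S|$.
\end{lemma}

\begin{proof}
Differentiating the structure equations gives $d\beta\wedge\alpha_i=-\kappa\,\beta\wedge\alpha_j\wedge\alpha_k$, which is the first assertion. On the frame $(e_1,e_2,e_3)$ dual to the $\alpha_i$, the Levi-Civita connection is
\begin{equation}
\label{eqn:LC}
\nabla_ve_i=A(v)\times e_i,\qquad A(v)=-\tfrac12\kappa v+V\times v.
\end{equation}
Indeed, this connection is metric, and the structure equations say that it is torsion-free. Its curvature on a pair $(v,w)$ is the cross product with
\[ \nabla_vV\times w-\nabla_wV\times v-A(v)\times A(w). \]
For a positive orthonormal basis $(v,w,n)$ this gives
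\[ \sec(n^\perp)=\langle A(v)\times A(w),n\rangle-S(v,v)-S(w,w). \]
The first term equals $\kappa^2/4+\beta(n)^2$, and $\tr S=0$. This proves (\ref{eqn:sec}), and (\ref{eqn:ric}) follows by summation. The Hodge Laplacian of $\beta$ is $\kappa^2\beta$, and $|\nabla\beta|^2=|S|^2+\kappa^2|\beta|^2/2$. So Bochner's formula reads
\[ \tfrac12\Delta|\beta|^2=|S|^2-\tfrac12\kappa^2|\beta|^2+\Ric(V,V)=|S|^2-S(V,V), \]
which is~(\ref{eqn:bochner}).

Now let $\kappa=1$. For the metric $e^{-t}g$, the field $\partial_t$ is a unit Killing field, and the projection to $U$ is a Riemannian submersion. Let $\hat v=v-\beta(v)\partial_t$ be the horizontal lift of a unit vector~$v$. In this metric the plane spanned by $\partial_t$ and $\hat v$ has curvature $|i_vd\beta|^2/4=(|\beta|^2-\beta(v)^2)/4$. Further, $|dt|^2=1+|\beta|^2$, and the Hessian of $t$ takes the values $0$ on $\partial_t$ and $-S(v,v)$ on~$\hat v$. By the formula for a conformal change, the $g$-curvature of that plane at $t=0$ is
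\[ \tfrac14\bigl(|\beta|^2-\beta(v)^2\bigr)+\tfrac12S(v,v)
+\tfrac14\bigl(1+\beta(v)^2\bigr)-\tfrac14\bigl(1+|\beta|^2\bigr)=\tfrac12S(v,v). \]
Since $g$ is hyperk\"ahler, $\mathcal R$ vanishes on $\Lambda^+$ and is a symmetric endomorphism of~$\Lambda^-$. The isometry $v\mapsto\sqrt2\,(\partial_t\wedge\hat v)^-$ therefore identifies $S$ with~$\mathcal R$.
\end{proof}

On a closed manifold, integration of (\ref{eqn:bochner}) gives $S=0$. This is Tod's argument~\cite{tod92}, and it recovers the flatness in Theorem~\ref{thm:closed}.

\begin{lemma}
\label{lem:regularity}
Suppose that $\kappa\leq1$, that $\overline B_1(x)$ is compact, and that $|\beta|\leq L$ on this ball. Then
\[ |\nabla^j\beta|(x)\leq C(j,L)\sup_{B_1(x)}|\beta|\qquad\text{for all } j\geq 0. \]
Moreover, there is a local diffeomorphism from a Euclidean ball into $U$, sending $0$ to~$x$, under which the metric, its inverse and $\beta$ pull back to tensors with bounded derivatives of all orders. The size of the ball and the bounds depend only on~$L$ and the order.
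\end{lemma}

\begin{proof}
Assume first that $|S|$ is bounded as well. Then (\ref{eqn:sec}) bounds the curvature. Pull everything back by $\exp_x$ to a ball of definite size in~$T_xU$. By \cite{joka82}, a smaller ball of definite size carries harmonic coordinates in which the metric is controlled in $C^{1,1/2}$. We apply interior Schauder estimates alternately to the linear elliptic system $d\beta=-\kappa*\beta$, $d{*\beta}=0$, and to (\ref{eqn:ric}), which in these coordinates is an elliptic system for the metric. This gives both assertions, with constants depending also on the bound for~$S$.

It remains to bound $S$ on $B_{1/2}(x)$ in terms of~$L$. Let $M^2$ be the maximum of $(1-d(x,\cdot))^2|S|$ on $\overline B_1(x)$, attained at~$y$, and suppose $M\geq2$. Rescale by $\lambda=|S(y)|^{1/2}\geq M$. Then $|S(y)|=1$, and on the new unit ball about $y$ we have $|S|\leq4$ and $|\beta|\leq L/M$. The case already treated yields $1\leq C(L)/M$, as required.
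\end{proof}

\section{The width of a band}
\label{section:band}
We return to $\kappa=1$. A {\bf band} is a compact connected domain $N\subset U$ with smooth boundary, together with a splitting $\partial N=\partial_-N\sqcup\partial_+N$ into two non-empty unions of components. Call a smooth function $f\colon N\to(0,\pi)$ {\bf admissible} if $f=\eta$ on $\partial_-N$ and $f=\pi-\eta$ on $\partial_+N$, where the constant $\eta>0$ is so small that
\begin{equation}
\label{eqn:eta}
\cot\eta\geq1+|H_{\partial N}|+|\beta|\quad\text{on }\partial N.
\end{equation}
Here $H_{\partial N}$ is the mean curvature, i.e.\ the trace of the second fundamental form.

Given an admissible $f$, set $h=\cot f$ and consider the boundary value problem
\begin{equation}
\label{eqn:pde}
\dv(\sin f\,\nabla u)=\cos f\,|\nabla u|,\qquad u|_{\partial_-N}=0,\quad u|_{\partial_+N}=1.
\end{equation}
It has a solution $u\in C^{2,1/2}(N)$. To see this, write the equation as $\Delta u=h(|\nabla u|-\langle\nabla f,\nabla u\rangle)$, and multiply the right-hand side and the boundary values by a parameter in $[0,1]$. Any solution of one of these problems solves a linear equation with uniformly bounded first order coefficients and no term of order zero. The maximum principle and the $W^{2,q}$-estimates then bound it in $C^{1,1/2}(N)$, and the Leray--Schauder theorem applies \cite[Chapters 9 and~11]{gitr}. By Hopf's boundary point lemma, $\nabla u\neq0$ on~$\partial N$. The function $u$ is smooth wherever $\nabla u\neq0$.

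Put $X=\sin f\,\nabla u$ and $m=|X|$. On the set $\{m>0\}$, let $n=X/m$ be the unit normal of the level sets of~$u$, let $\II=\nabla n|_{n^\perp}$ be their second fundamental form, and $H=\tr\II$. Write $\Pi$ for the orthogonal projection onto~$n^\perp$, and set
\[ a=\nabla_nn,\qquad b=\beta(n),\qquad \xi=\Pi\nabla f,\qquad E=\II-\tfrac12h\,\Pi. \]
The quantity we shall control is
\[ D=|E|^2+|a|^2+|\Pi V|^2+\frac{|\nabla f-\frac12n|^2}{\sin^2f}. \]
We put $D=0$ where $m=0$.

\begin{proposition}
\label{prop:integral}
For every admissible $f$,
\begin{equation}
\label{eqn:integral}
\frac16\int_NmD+\int_{\partial N}m\leq\int_Nm\,\frac{|df|^2-\frac14}{\sin^2f}.
\end{equation}
\end{proposition}

\begin{proof}
We first compute on $\{m>0\}$. Equation~(\ref{eqn:pde}) says that $\dv(mn)=hm$. Since $a=\Pi\nabla\log|\nabla u|$, this gives
\begin{equation}
\label{eqn:logm}
\nabla\log m=a+h\xi+(h-H)n.
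\end{equation}
Consider the vector field
\[ Z=a+(h+b-H)n+h\,V\times n. \]
We take the divergence of $mZ$ term by term. The Ricci identity $\dv a=|\II|^2+n(H)+\Ric(n,n)$, together with (\ref{eqn:ric}) and~(\ref{eqn:logm}), gives
\[ \tfrac1m\dv(ma)=|\II|^2+n(H)+\tfrac12+|\Pi V|^2-S(n,n)+|a|^2+h\langle a,\xi\rangle. \]
From $n(b)=S(n,n)+\langle a,V\rangle$ we obtain
\[ \tfrac1m\dv\bigl((h+b-H)mn\bigr)=n(h)+S(n,n)+\langle a,V\rangle-n(H)+h^2+hb-hH. \]
Finally, $mh\,V\times n=\cos f\;V\times\nabla u$ and $\curl V=-V$, so that
\[ \tfrac1m\dv(mh\,V\times n)=-hb-\langle\xi,V\times n\rangle. \]
In the sum, the terms $n(H)$, $S(n,n)$ and $hb$ cancel. We also have $|\II|^2-hH+h^2=|E|^2+h^2/2$ and
\[ \tfrac12+\tfrac12h^2+n(h)=\frac{\frac12-n(f)}{\sin^2f}
=\frac{\frac14-|df|^2+|\nabla f-\frac12n|^2}{\sin^2f}. \]
Hence
\[ \tfrac1m\dv(mZ)=\frac{\frac14-|df|^2}{\sin^2f}+D
+\langle a,V\rangle+h\langle a,\xi\rangle-\langle\xi,V\times n\rangle. \]
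Let $y=(|a|^2+|\Pi V|^2)^{1/2}$ and $z=|\nabla f-\frac12n|/\sin f$. As $|\xi|\leq z\sin f$, the sum of the last three terms is at most
\[ \tfrac12y^2+z\bigl(|\cos f|\,|a|+\sin f\,|\Pi V|\bigr)
\leq\tfrac12y^2+yz\leq\tfrac56y^2+\tfrac34z^2\leq\tfrac56D \]
in absolute value. We conclude that
\begin{equation}
\label{eqn:pointwise}
\dv(mZ)\geq m\,\frac{\frac14-|df|^2}{\sin^2f}+\frac16\,mD.
\end{equation}

To deal with the critical points of $u$, observe that by~(\ref{eqn:logm}),
\[ mZ=\nabla m+mW,\qquad W=bn+h(V\times n-\xi), \]
and that $W$ is bounded. Choose a smooth non-decreasing function $\zeta$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. For small $\delta>0$, the function $\zeta_\delta=\zeta(m/\delta)$ equals $1$ on~$\partial N$, and
\[ \langle\nabla\zeta_\delta,mZ\rangle
=\frac{\zeta'(m/\delta)}{\delta}\bigl(|\nabla m|^2+m\langle W,\nabla m\rangle\bigr)
\geq-\frac{\zeta'(m/\delta)}{4\delta}\,m^2|W|^2\geq-\mathrm{const}\cdot\delta. \]
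The outer normal along $\partial_\pm N$ is $\pm n$, and by (\ref{eqn:eta}) we have $\pm\langle Z,n\rangle=\pm(h+b-H)\leq-1$ there. The divergence theorem now gives
\[ \int_N\zeta_\delta\dv(mZ)\leq-\int_{\partial N}m+O(\delta). \]
Insert (\ref{eqn:pointwise}) and let $\delta\to0$, using monotone convergence for the term containing~$D$.
\end{proof}

Admissible functions are obtained as follows. Let $r$ be a function on $N$ that is $1$-Lipschitz for the path metric. Let $F$ be a smooth non-decreasing function with values in $[0,\pi]$, such that $F(r)=0$ near $\partial_-N$ and $F(r)=\pi$ near~$\partial_+N$. Suppose that $F'<\sigma$ for a continuous function~$\sigma$. By convolution in charts and a partition of unity, $F(r)$ can be approximated uniformly by smooth functions $f_0\colon N\to[0,\pi]$ with the same boundary values and $|df_0|<\sigma(r)$. For small $\eta$, the function $f=\eta+(1-2\eta/\pi)f_0$ is admissible. It satisfies $|df|<\sigma(r)$, and it is as close to $F(r)$ as we please.

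\begin{corollary}
\label{cor:width}
In any band $N$, the distance within $N$ from $\partial_-N$ to $\partial_+N$ is at most~$2\pi$.
\end{corollary}

\begin{proof}
Otherwise the construction just described, with $r$ the distance from $\partial_-N$ and $\sigma=1/2$, yields an admissible $f$ with $|df|<1/2$. Then the right-hand side of (\ref{eqn:integral}) is negative, while the left-hand side is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that $U$ is not compact, and let $R<\rho(p)$. Choose a compact connected domain $K\subset U$ with smooth boundary that contains $\overline B_R(p)$ in its interior. Its boundary is not empty. For small $s>0$,
\begin{equation}
\label{eqn:band}
N=K\setminus B_s(p),\qquad\partial_-N=\partial B_s(p),\qquad\partial_+N=\partial K
\end{equation}
is a band, and Corollary~\ref{cor:width} gives $R-s\leq2\pi$. Thus $\rho(p)\leq2\pi$. So $\rho(p)>2\pi$ forces $U$ to be closed, and Theorem~\ref{thm:closed} applies.
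\end{proof}

\section{Curvature estimates and the case of equality}
\label{section:estimates}
In this section $U$ is non-compact, so that $\rho\leq2\pi$. The letter $C$ denotes universal constants, which may change from line to line.

\subsection{A scale-invariant bound}
\begin{proposition}
\label{prop:scale}
For each $j\geq0$, the function $\rho^{j+1}|\nabla^j\beta|$ is bounded by a universal constant.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:regularity}, applied after rescaling by $2\pi/\rho(p)$, it suffices to treat $j=0$. Suppose that there are normalised taut contact spheres on non-compact manifolds $U_k$, points $p_k$ and numbers $R_k<\rho(p_k)$ with $R_k|\beta|(p_k)\to\infty$. Let $x_k$ be a point of $\overline B_{R_k}(p_k)$ where $(R_k-d(p_k,\cdot))|\beta|$ attains its maximum~$M_k$. Then $M_k\to\infty$. Rescale so that $|\beta|(x_k)=1$. Since $R_k\leq2\pi$, the new constants $\kappa_k$ tend to~$0$. For $L<M_k$, the rescaled ball $\overline B_L(x_k)$ is compact, and $|\beta|\leq M_k/(M_k-L)$ on it.

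\smallskip
{\em Step 1. For each $L$, we have $|\beta|\to1$ and $S\to0$ uniformly on $B_L(x_k)$.}

Let $y_k\in B_L(x_k)$ be points with $|\beta|(y_k)\to1$. In the parametrisations about $y_k$ given by Lemma~\ref{lem:regularity}, any subsequence has a smoothly convergent subsequence. The limit satisfies (\ref{eqn:bochner}) and $|\beta|\leq1$, with equality at the centre. By the strong maximum principle it has $|\beta|\equiv1$, and hence $S\equiv0$. So $|\beta|\to1$ and $S\to0$ uniformly on balls of a fixed radius about~$y_k$. Starting from $y_k=x_k$, finitely many repetitions of this argument prove the claim.

\smallskip
The rest of the proof takes place in $B_{2000}(x_k)$, for large~$k$. By (\ref{eqn:sec}), the sectional curvature there is at least $-o(1)$. Let $\gamma$ be a minimal geodesic of unit speed and of length between $100$ and~$500$. The derivative of $\beta(\gamma')$ is $S(\gamma',\gamma')$, so $\beta(\gamma')$ is constant up to $o(1)$. By (\ref{eqn:ric}) we have $\Ric(\gamma',\gamma')=1-\beta(\gamma')^2+o(1)$. The second variation argument of Myers now gives
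\[ 1-\beta(\gamma')^2\leq2\pi^2/100^2+o(1). \]
Since $2\pi^2/100^2<\sin^2(1/20)$, the vector $\gamma'$ makes an angle less than $1/20$ either with $V$ throughout, or with $-V$ throughout. We call $\gamma$ positive or negative accordingly.

Let $r=d(x_k,\cdot)$. Let $\mathcal A_+$ and $\mathcal A_-$ be the sets of points in $\mathcal A=\{100<r<200\}$ that are reached from $x_k$ by a positive and by a negative minimal geodesic, respectively. These two sets are closed in $\mathcal A$ and cover it.

\smallskip
{\em Step 2. The sets $\mathcal A_+$ and $\mathcal A_-$ are disjoint.}

We argue as in Gromov's lemma on critical points of distance functions~\cite{grom81}. As $U_k$ is not compact, there is a point $z$ with $r(z)=300$. Suppose that $y\in\mathcal A_+\cap\mathcal A_-$, and put $l_1=r(y)<200$, $l_2=r(z)=300$ and $l_3=d(y,z)\in(100,500)$. A minimal geodesic from $x_k$ to $z$ is positive or negative. It therefore makes an angle less than $1/10$ with one of the minimal geodesics from $x_k$ to~$y$. In the same way, a minimal geodesic from $y$ to $z$ makes an angle less than $1/10$ with one of those from $y$ to~$x_k$. Toponogov's hinge comparison, which only involves minimal geodesics inside our compact ball, gives
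\begin{align*}
l_3^2&\leq l_1^2+l_2^2-2l_1l_2\cos\tfrac1{10}+o(1),\\
l_2^2&\leq l_1^2+l_3^2-2l_1l_3\cos\tfrac1{10}+o(1).
\end{align*}
Adding these yields $(l_2+l_3)\cos\frac1{10}\leq l_1+o(1)$, which is false.

\smallskip
{\em Step 3. The flux of $V$.}

It follows that $\mathcal A_\pm$ are open and closed in~$\mathcal A$. One of them, say $\mathcal A_+$, is not empty. Choose a smooth function $\psi\geq0$ with compact support in $(100,200)$ such that $\psi(r)\not\equiv0$ on~$\mathcal A_+$. Let $\omega$ be the $1$-form equal to $\psi(r)\,dr$ on $\mathcal A_+$ and to zero elsewhere. It has compact support, and locally it is the differential of a Lipschitz function. Hence
\[ 0=\int\omega\wedge d\beta=-\kappa_k\int_{\mathcal A_+}\psi(r)\,\beta(\nabla r). \]
But $\kappa_k>0$, and $\beta(\nabla r)>0$ almost everywhere on~$\mathcal A_+$. This contradiction proves the proposition.
\end{proof}

\subsection{Radii close to $2\pi$}
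\begin{proposition}
\label{prop:near}
There is a universal $\eps_0>0$ such that, if $0<\eps\leq\eps_0$ and $\rho(p)>2\pi-\eps$, then $|\beta|^2\leq C\eps$ on $B_{1/2}(p)$.
\end{proposition}

\begin{proof}
Take $\eps_0\leq1/100$. Write $R=2\pi-\eps$, $r=d(p,\cdot)$ and $B_L=B_L(p)$. On $B_6$ we have $\rho\geq1/4$. By Proposition~\ref{prop:scale} and~(\ref{eqn:sec}), both $|\beta|$ and the curvature are bounded there by universal constants. We may therefore use, with universal constants, the Neumann--Poincar\'e inequality on~$B_1$ and the mean value inequality
\begin{equation}
\label{eqn:mean}
\sup_{B_{1/2}}w\leq\frac{C}{\vol B_1}\int_{B_1}w
\qquad\text{for } w\geq0\text{ with }\Delta w\geq-Cw,
\end{equation}
see \cite{buse82,salo92}. Both are local consequences of a lower Ricci bound, and they require no bound on the injectivity radius.

\smallskip
{\em Step 1. The choice of $f$.}

Choose a continuous function $\sigma$ with $\frac12\leq\sigma\leq\frac12+2\eps$, equal to $\frac12$ outside $[\frac12,1]$, and with $\int_0^R\sigma>\pi$. There is a smooth function $F$ with $0\leq F'<\sigma$ that vanishes near $0$ and equals $\pi$ on $[R,\infty)$. It satisfies $|F(r)-r/2|\leq\eps$ for $r\leq R$. Let $N$ be the band~(\ref{eqn:band}), where $s$ is so small that $F=0$ on $[0,2s]$ and that $\exp_p$ is a $2$-bi-Lipschitz diffeomorphism onto~$B_{2s}$. Choose an admissible $f$ with $|df|<\sigma(r)$ and $|f-F(r)|\leq\eps$. None of the constants below depends on~$s$.

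The integrand on the right of (\ref{eqn:integral}) can be positive only where $\frac12\leq r\leq1$, and there $\frac15\leq f\leq\frac35$. Thus
\begin{equation}
\label{eqn:defect}
\int_NmD+\int_{\partial N}m\leq C\eps I,\qquad\text{where}\quad I=\int_{N\cap B_1}m>0.
\end{equation}
From (\ref{eqn:logm}), the identity $h-H=-\tr E$ and the definition of $D$ we have, on $\{m>0\}$,
\begin{equation}
\label{eqn:errors}
|\nabla\log m|+\Bigl|\frac{\nabla X}{m}-\frac h2\,\Pi\Bigr|
+\Bigl|\nabla f-\frac n2\Bigr|\leq C\sqrt D.
\end{equation}

\smallskip
{\em Step 2. The normal component of $\beta$.}

The function $D$ controls $\Pi V$ but not~$b$. For the latter we use an identity of Rellich type. The tensor $T=\beta\otimes\beta-\frac12|\beta|^2g_s$ is divergence-free, since $\dv V=0$ and $i_Vd\beta=0$. It satisfies
\[ T(n,n)=\tfrac12\bigl(b^2-|\Pi V|^2\bigr),\qquad\langle T,\Pi\rangle=-b^2. \]
Fix a smooth non-increasing function $\chi$ that equals $1$ on $[0,\frac34]$ and $0$ on $[1,\pi]$. Consider the following functions of~$f$:
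\[ \psi=\chi\sin f,\qquad\varphi=\chi\cos f-\chi'\sin f. \]
They are supported in $\{f\leq1\}\subset B_3$. We have $|\psi|+|\psi'|\leq3\varphi$ and $\frac14\psi'-\frac12h\psi=-\frac14\varphi$. Using (\ref{eqn:errors}) and the bound on $|\beta|$, we find on $\{m>0\}$ that
\begin{align*}
\tfrac1m\dv\bigl(\psi\,T(X)\bigr)
&=\psi'\,T(\nabla f,n)+\psi\,\langle T,\nabla X/m\rangle\\
&\leq\tfrac14\psi'\bigl(b^2-|\Pi V|^2\bigr)-\tfrac12h\psi\,b^2+C\varphi|\beta|^2\sqrt D\\
&\leq\varphi\bigl(-\tfrac14|\beta|^2+\tfrac12|\Pi V|^2+C|\beta|^2\sqrt D\bigr)\\
&\leq-\tfrac18\varphi|\beta|^2+CD.
\end{align*}
The vector field $\psi\,T(X)$ is of class $C^1$, and its divergence vanishes almost everywhere on $\{m=0\}$. Its flux through $\partial N$ is at most $C\int_{\partial N}m$ in absolute value. Since $\varphi\geq\frac12$ on $N\cap B_1$, integration and (\ref{eqn:defect}) give
\begin{equation}
\label{eqn:weighted}
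\int_{N\cap B_1}m|\beta|^2\leq C\eps I.
\end{equation}

\smallskip
{\em Step 3. Removing the weight.}

Let $v=\sqrt m$. By (\ref{eqn:defect}) and (\ref{eqn:errors}), the Lipschitz functions $\max(v-\delta,0)$, $\delta>0$, have Dirichlet integral at most $C\eps I$. So $v\in W^{1,2}(N)$, with the same bound. A $W^{1,2}$-function on a Euclidean shell with radii $s$ and $2s$ extends over the inner ball, with the Dirichlet integral increasing by a factor independent of~$s$. We may thus extend $v$ over $B_s$ so that $\int_{B_1}|\nabla v|^2\leq C\eps I$. With $\overline v$ the mean of $v$ on $B_1$, the Poincar\'e inequality gives
\[ \int_{B_1}(v-\overline v)^2\leq C\eps I,\qquad\text{and hence}\qquad
I\leq\int_{B_1}v^2\leq\overline v^2\vol B_1+C\eps I. \]
If $\eps_0$ is small enough, it follows that $0<I\leq2\overline v^2\vol B_1$. Together with (\ref{eqn:weighted}) and the bound on $|\beta|$, this shows that
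\[ \overline v^2\int_{N\cap B_1}|\beta|^2
\leq2\int_{N\cap B_1}m|\beta|^2+C\int_{B_1}(v-\overline v)^2
\leq C\eps\,\overline v^2\vol B_1. \]
Cancel $\overline v^2$ and let $s\to0$ to obtain $\int_{B_1}|\beta|^2\leq C\eps\vol B_1$. Finally, (\ref{eqn:bochner}) gives
\[ \Delta|\beta|^2=2|S|^2-2S(V,V)\geq-\tfrac12|\beta|^4\geq-C|\beta|^2, \]
so the proposition follows from~(\ref{eqn:mean}).
\end{proof}

\begin{proof}[Proof of the estimates in Theorem~\ref{thm:estimate}]
Where $\rho\leq2\pi-\eps_0$, the bounds on $\nabla^j\beta$ follow from Proposition~\ref{prop:scale}. If $\rho(p)>2\pi-\eps_0$, let $\eps$ decrease to $2\pi-\rho(p)$ in Proposition~\ref{prop:near}, and apply Lemma~\ref{lem:regularity} to $B_{1/2}(p)$, rescaled by~$2$. The bound on $\mathcal R$ follows because $|\mathcal R|=|S|\leq|\nabla\beta|$.
\end{proof}

\subsection{The case of equality}
\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
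Let $\rho(p)=2\pi$. Then $U$ is not compact, and Proposition~\ref{prop:near} shows that $\beta$ vanishes near~$p$. As $\beta$ is an eigenform of the Hodge Laplacian, it vanishes on all of $U$ by unique continuation~\cite{aron57}. By Lemma~\ref{lem:local}, the metric $g$ is flat and $g_s$ has constant curvature~$1/4$.

Equip $S^3$ with the normalisation of (\ref{eqn:family}) for $\nu=0$. Its short metric is round of radius~$2$, it has $\beta=0$, and the right multiplications form a simply transitive group of automorphisms. Let $\iota\colon T_1S^3\to T_pU$ be the linear isometry matching the two coframes. Then
\[ \Phi=\exp_p\circ\,\iota\circ\exp_1^{-1}\colon S^3\setminus\{-1\}\longrightarrow U \]
is an orientation-preserving local isometry with image $B_{2\pi}(p)$. It preserves the coframes, since on both sides the dual frame solves $\nabla_ve_i=-\frac12v\times e_i$, by~(\ref{eqn:LC}). The map $\Phi$ has no continuous extension to~$S^3$, for otherwise $\overline B_{2\pi}(p)$ would be compact. We deduce from this that $\Phi$ is bijective.

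Suppose that $\Phi(x)=\Phi(y)$ with $x\neq y$, and let $\phi$ be the right multiplication taking $x$ to~$y$. The maps $\Phi$ and $\Phi\circ\phi$ preserve the coframes and agree at~$x$. So they agree on their common domain, which is connected. As $\phi(-1)\neq-1$, the second map extends $\Phi$ over~$-1$, a contradiction.

If $\Phi$ is not surjective, its image has a boundary point in~$U$. That point is the limit of a sequence $\Phi(x_k)$ with $x_k\to-1$. Since $\Phi$ is $1$-Lipschitz, it again extends continuously over~$-1$. This completes the proof.
\end{proof}

\section{Sharpness}
\label{section:examples}
We use the converse of the construction of~$g$, see \cite[Proposition~21]{gego09}. Let $(\Omega_1,\Omega_2,\Omega_3)$ be a hyperk\"ahler structure on a $4$-manifold, with metric~$g$, and let $Y$ be a nowhere zero vector field with $L_Y\Omega_i=\Omega_i$. Then the forms $i_Y\Omega_i$ restrict to a taut contact sphere on any transversal of~$Y$, and $Y$ plays the role of~$\partial_t$. By (\ref{eqn:metric}), the normalised forms are $i_Y\Omega_i/g(Y,Y)$. We write $z_1=x_0+\bi x_1$, $z_2=x_2+\bi x_3$ and $q=z_1+z_2\bj$.

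\subsection{Non-flat metrics}
\begin{proof}[Proof of Theorem~\ref{thm:nonflat}]
As in \cite[Section~5.1]{gego09}, we solve a complex Monge--Amp\`ere equation for a homogeneous potential. Let $S^3\subset\C^2$ be the unit sphere and $p=(1,0)$. Let $K\subset S^3$ be a closed geodesic ball about $p$ of radius $\vartheta\in(R/2,\pi)$. The Dirichlet eigenvalues of $-\Delta_{S^3}$ on $K$ decrease strictly with~$\vartheta$, so we may assume that $8$ is not one of them.

For a function $w$ on $K$, define $\hat w(z)=|z|^2w(z/|z|)$ on the cone over~$K$, with the vertex removed. Put $P=|z|^2+\hat w$ and
\[ \Omega_1=\frac\bi2\,\partial\overline\partial P,\qquad
\Omega_2+\bi\Omega_3=dz_1\wedge dz_2,\qquad
Y=\frac12\sum_{\mu=0}^3x_\mu\partial_{x_\mu}. \]
Then $L_Y\Omega_i=\Omega_i$. For $w$ small in $C^2$, the triple is hyperk\"ahler if
\begin{equation}
\label{eqn:MA}
\det\bigl(P_{z_a\overline z_b}\bigr)=1.
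\end{equation}
The left-hand side is homogeneous of degree zero, so this is an equation for $w$ on~$K$. Its linearisation at the solution $w=0$ is $\frac14(\Delta_{S^3}+8)$, which is invertible under Dirichlet boundary conditions.

For $\ell\geq4$, the function $w_\ell=G_\ell(x_0)\,\mathrm{Re}(x_1+\bi x_2)^\ell$ on $S^3\setminus\{-p\}$ is annihilated by $\Delta_{S^3}+8$, provided that
\[ (1-x^2)G_\ell''-(2\ell+3)\,x\,G_\ell'+\bigl(8-\ell(\ell+2)\bigr)G_\ell=0. \]
This equation has a regular singular point at $x=1$, with exponents $0$ and $-\ell-\frac12$. It therefore has a solution that is analytic on $(-1,1]$ and satisfies $G_\ell(1)=1$.

We apply the implicit function theorem in $C^{d+4,1/2}(K)$. For small $\tau=(\tau_4,\ldots,\tau_{d+3})\in\R^d$ it gives a solution $w^\tau$ of (\ref{eqn:MA}) with boundary values $\sum\tau_\ell w_\ell$. This solution depends smoothly on~$\tau$, with $w^0=0$ and $\partial w^\tau/\partial\tau_\ell=w_\ell$ at $\tau=0$. By elliptic regularity, $w^\tau$ is smooth. We thus obtain normalised taut contact spheres on the interior of~$K$. As $\tau\to0$, their short metrics converge uniformly to $4g_{S^3}$. Hence $\rho(p)\to2\vartheta>R$.

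The K\"ahler metric has coefficients $\frac12P_{z_a\overline z_b}$. Up to sign, the component $R_{1\overline11\overline1}$ of its curvature is $\frac12P_{z_1\overline z_1z_1\overline z_1}$ plus terms quadratic in the third derivatives of~$P$. Near $p$ we have $\hat w_\ell=\mathrm{Re}(x_1+\bi x_2)^\ell+O(|z-p|^{\ell+1})$. So the derivative of this component with respect to $\tau_\ell$ at $\tau=0$ is
\[ \frac1{32}\bigl(\partial_{x_0}^2+\partial_{x_1}^2\bigr)^2\hat w_\ell
=\frac{\ell!}{32\,(\ell-4)!}\,\mathrm{Re}(x_1+\bi x_2)^{\ell-4}+O\bigl(|z-p|^{\ell-3}\bigr). \]
It vanishes at $p$ to order exactly $\ell-4$.

Consider now the components of the curvature tensor and of its covariant derivatives of order less than~$d$, taken in the frame $(Y,J_1Y,J_2Y,J_3Y)$ at the point of the ray through $p$ where $g(Y,Y)=1$. Here the $J_i$ are the three complex structures. These numbers are invariants of the germ of the contact sphere at~$p$. They vanish at $\tau=0$. By homogeneity and the preceding formula, their differential with respect to $\tau$ is injective there. Small non-zero values of $\tau$ therefore give non-flat metrics and pairwise non-isomorphic germs.
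\end{proof}

\subsection{Punctured Berger spheres}
\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:estimate}]
By \cite[Section~4]{gego09}, the contact sphere (\ref{eqn:family}) arises from the Euclidean metric on $\HH$ and the vector field $Y(q)=q(\frac12+\nu\bi)$. Put $c=\sqrt{1+4\nu^2}$. The hypersurface $\{g(Y,Y)=1\}$ is the round sphere of radius~$2/c$. On it we have $\beta=g(Y,\cdot)$ and $g_s=g-\beta^2$. The form $\beta$ is $g$-dual to the Hopf field $\nu q\bi$, whose squared length is $1-c^{-2}$. Thus $g_s$ is obtained from the round metric by dividing the length of the Hopf fibres by~$c$, and in the short metric
\[ |\beta|^2=c^2-1. \]
Comparison with the round metric shows that $g_s$ has diameter at least $2\pi/c^2$. The Hopf map is a Riemannian submersion onto a $2$-sphere of radius $1/c$, so the diameter is also at least~$\pi/c$.

Given $R\in(0,2\pi)$, choose $\nu$ such that $c^2=\max(2\pi/R,\pi^2/R^2)$. Then there are points $p,p'$ at distance~$R$. On $U=S^3\setminus\{p'\}$ we have $\rho(p)=R$ and
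\[ R^2|\beta|^2=\max\bigl(R(2\pi-R),\,\pi^2-R^2\bigr)\geq\frac\pi2\,(2\pi-R). \]
For the last inequality, use the first entry of the maximum when $R\geq\pi/2$, and the second when $R\leq\pi/2$.
\end{proof}

\end{document}
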